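\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbf P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Car}{\mathcal C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{Asymptotically sharp bounds for the $a$-number of an arbitrary cover of $\bbP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve of genus $g$ and gonality $\gamma$ in characteristic $p$ has $a$-number at most
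$\frac{2p-1}{3p}g+\frac{(p+1)^2}{4p}(\gamma-1)$. The coefficient of $g$ is optimal for every $p$. We prove a similar bound, again with the optimal coefficient of $g$, for the kernel of each power of the Cartier operator. These bounds follow from an inequality for separable covers of the projective line, with one term for each ramification point. The cover need not be Galois or tame. For every $p$ and $N$, we determine the limit superior of $a(X)/g$ over curves of gonality at most $N$. For $N<p$ the answer involves Dedekind sums. The proofs turn exactness of differentials into the vanishing of residues, and combine the resulting local estimates by the product formula.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a curve $X/k$ of genus $g$. The Cartier operator $\Car$ acts on $H^0(X,\Omega^1_X)$, and we put
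\[
 a_r(X)=\dim_k\ker\bigl(\Car^r|_{H^0(X,\Omega^1_X)}\bigr),\qquad r\ge1.
\]
These integers are invariants of the $p$-torsion group scheme of the Jacobian, and $a(X)=a_1(X)$ is its $a$-number \cite{Oda}. An abelian variety of dimension $g$ can have any $a$-number from $0$ to $g$. How large the $a$-number of a Jacobian can be is much less clear.

Ekedahl proved that $a(X)=g$ forces $g\le p(p-1)/2$ \cite{Ekedahl}. Re's generalization \cite{Re} gives $\rank\Car\ge\frac{2g}{p(p+1)}-1$, and Zhou improved it for small rank \cite{Zhou}. Stronger estimates are known for two kinds of cyclic cover. For tame cyclic covers of $\bbP^1$, Elkin bounded the rank of $\Car$ on each eigenspace \cite{Elkin}. Chidambaram refined this using Raynaud's pairing, and obtained a sharp bound for hyperelliptic curves in odd characteristic \cite{Chidambaram}. For Artin--Schreier covers, Booher and Cais bounded $a(X)$ in terms of the ramification breaks \cite{BC}, and Groen extended their bounds to $a_r(X)$ \cite{Groen}. The arguments for cyclic covers start from a Kummer or Artin--Schreier equation.

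We give a bound that needs only a map to $\bbP^1$. Put $q=p^r$ and
\begin{equation}\label{eq:cr}
 c_r=\frac{2(p+1)(p+2)\cdots(p+r)}{(r+2)!\,q}
    =\frac1q\binom{p+r}{r+2}\Big/\binom p2 .
\end{equation}

\begin{theorem}\label{thm:main}
Every curve $X/k$ of genus $g$ and gonality $\gamma$ satisfies
\begin{equation}\label{eq:main}
 a_r(X)\le(1-c_r)\,g+\frac{(q+1)^2}{4q}(\gamma-1)
\end{equation}
for all $r\ge1$. In particular,
\[
 a(X)\le\frac{2p-1}{3p}\,g+\frac{(p+1)^2}{4p}(\gamma-1).
\]
For every $p$ and $r$, there are curves over $\F_p$ of gonality at most $p$ and arbitrarily large genus with $a_r(X)\ge(1-c_r)g$.
\end{theorem}

Thus, in any sequence of curves with $\gamma=o(g)$, the rank of $\Car$ is eventually more than $g/3$, whatever the characteristic. Such sequences include smooth plane curves and smooth complete intersections of growing genus, and all towers whose genus grows faster than their degree.

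\begin{remark}
The constants $c_r$ are already known from Artin--Schreier curves. The upper bound of Booher--Cais is asymptotic to $\frac{2p-1}{3p}g$, and they show that monomial equations attain the refined form of their bound \cite{BC}. For odd $p$, Almeida Filho--Tafazolian--Vieira show that the van der Geer--van der Vlugt curves $y^p-y=xR(x)$, with $R$ additive of degree $p^h$, have $\rank\Car^r=c_rg$ for $r<h$ \cite[Theorem~A]{ATV}. The new assertion is the inequality \eqref{eq:main}. It shows that these curves are asymptotically extremal among all curves of gonality $o(g)$.
\end{remark}

Theorem~\ref{thm:main} comes from a bound in terms of ramification. For a $p$-adic integer $\alpha=\sum_{\ell\ge0}\alpha_\ell p^\ell$, with $0\le\alpha_\ell<p$, let $\nu_r(\alpha)=\prod_{\ell<r}(1+\alpha_\ell)$. For an integer $e\ge2$, define
\begin{equation}\label{eq:kappa}
 \kappa_r(e)=\frac{2}{q\,e(e-1)}\sum_{j=1}^{e-1}j\,\nu_r(-j/e)\quad\text{if }p\nmid e,
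 \qquad \kappa_r(e)=c_r\quad\text{if }p\mid e.
\end{equation}

\begin{theorem}\label{thm:local}
Let $\pi:X\to\bbP^1$ be a finite separable map of degree $N$. Write $e_P$ and $d_P$ for the ramification index and the different exponent at $P\in X$. Then
\begin{equation}\label{eq:local}
 a_r(X)\le\frac12\sum_{e_P>1}\bigl(1-\kappa_r(e_P)\bigr)d_P+\frac{(q-1)^2}{4q}(N-1).
\end{equation}
\end{theorem}

For example, $\kappa_r(2)=\bigl(\frac{p+1}{2p}\bigr)^r$ when $p$ is odd. This extends Ekedahl's bound $g\le(p-1)/2$ for superspecial hyperelliptic curves \cite{Ekedahl} to covers of any degree.

\begin{corollary}\label{cor:simple}
Suppose that $p$ is odd and that $X$ has a separable map of degree $N$ to $\bbP^1$ with all $e_P\le2$. Then
\[
 a(X)\le\frac{p-1}{2p}\Bigl(g+\frac{p+1}{2}(N-1)\Bigr).
\]
If moreover $a(X)=g$, then $g\le(p-1)(N-1)/2$.
\end{corollary}

\begin{proof}
Substitute $\kappa_1(2)=(p+1)/2p$ and $\sum d_P=2(g+N-1)$ into \eqref{eq:local}.
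\end{proof}

For $N=2$ and $g\equiv(p-1)/2\pmod p$, this is exactly the bound of \cite[Theorem~1.1]{Chidambaram}. For $r=1$, all the tame constants have a classical form. Given coprime integers $a$ and $b\ge1$, let
$s(a,b)=\sum_{j=1}^{b-1}(\frac jb-\frac12)(\{\frac{aj}b\}-\frac12)$
be the Dedekind sum.

\begin{theorem}\label{thm:tame}
For $e\ge2$ prime to $p$,
\begin{equation}\label{eq:dedekind}
 \kappa_1(e)=\frac12+\frac{e+1}{3pe}+\frac{2s(p,e)}{e-1}.
\end{equation}
Every tamely ramified cover $X\to\bbP^1$ of degree $N$ satisfies
\[
 a(X)\le\frac{2(p-1)}{3p}\,g+\frac{(p+1)^2}{4p}(N-1).
\]
The coefficient of $g$ is optimal already for cyclic covers of degree $p+1$.
\end{theorem}

The same method settles the asymptotic problem for each bound on the gonality.

\begin{theorem}\label{thm:gonality}
Fix $p$, $r\ge1$ and $N\ge2$. As $X$ ranges over the curves of gonality at most $N$,
\[
 \limsup_{g\to\infty}\frac{a_r(X)}{g}=1-\min_{2\le e\le N}\kappa_r(e).
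\]
The right-hand side equals $1-c_r$ if and only if $N\ge p$.
\end{theorem}

\begin{example}
Take $r=1$ and $N=3$. Since $s(\pm1,3)=\pm1/18$, the limit superior is
\[
 \frac12\quad(p=2),\qquad \frac59\quad(p=3),\qquad
 \frac{p-1}{2p}\quad(p\equiv1\bmod3),\qquad
 \frac{5p-4}{9p}\quad(p\equiv2\bmod3,\ p>2).
\]
\end{example}

\begin{remark}\label{rem:scope}
For $r=1$, the inequality \eqref{eq:main} is trivial once $\gamma-1\ge\frac{4g}{3(p+1)}$. We do not know whether $a(X)\le\frac{2p-1}{3p}g+o(g)$ also holds for curves whose gonality is comparable to their genus. In a bound of the form \eqref{eq:main}, the coefficient of $\gamma-1$ must grow with $p$. Indeed, the Hermitian curve $y^p-y=x^{p+1}$ has $a(X)=g=p(p-1)/2$ and $\gamma\le p$, so for $r=1$ this coefficient is at least $(p+1)/6$.
\end{remark}

The paper is organized as follows. Section~\ref{sec:residues} bounds $a_r(X)$ by a sum of local invariants defined through residues. Section~\ref{sec:local} estimates these invariants at tame and at wild points. Section~\ref{sec:bounds} compares the local constants and deduces the upper bounds. Section~\ref{sec:families} gives the families that establish sharpness.

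\subsection*{Notation and conventions}
A curve is always smooth, projective and connected, and $p=2$ is allowed. The integer $r\ge1$ is fixed, and $q=p^r$. We write $\sigma(m)$ for the sum of the base-$p$ digits of $m$, and $f^{[j]}=\partial^{[j]}f$ for the $j$-th Hasse derivative. We use Lucas's congruence $\binom\alpha m\equiv\prod_\ell\binom{\alpha_\ell}{m_\ell}\pmod p$ for $\alpha\in\Z_p$. It shows that $\nu_r(\alpha)$ is the number of $m$ with $0\le m<q$ and $\binom\alpha m\not\equiv0\pmod p$. The empty minor of a matrix is $1$.

\section{Residue conditions on regular exact differentials}\label{sec:residues}

Let $\pi:X\to\bbP^1$ be finite and separable of degree $N$. Choose the coordinate $x$ on $\bbP^1$ so that $\infty$ is not a branch point, and put $K=k(x)$ and $L=k(X)$. Call $P\in X$ \emph{finite} if $x(P)\ne\infty$.

\subsection{The local modules}\label{subsec:modules}

Let $P$ be finite, and put $b=x(P)$, $e=e_P$ and $d=d_P$. Fix a uniformizer $t$ of the completed local ring at $P$, and write $x-b=\phi(t)$. Then $\phi\in k[[T]]$ has order $e$, and $\phi'$ has order $d$. If $p\nmid e$, we choose $t$ so that $\phi=T^e$.

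By Weierstrass preparation, $\phi(T)-z$ is a unit of $k[[z,T]]$ times an Eisenstein polynomial $\Phi\in k[[z]][T]$ of degree $e$. This polynomial is separable. Let $F/k((z))$ be its splitting field, $R$ the valuation ring of $F$, and $v$ the valuation with $v(z)=1$. The roots $t_1,\dots,t_e$ of $\Phi$ satisfy
\begin{equation}\label{eq:different}
 v(t_i)=\frac1e,\qquad v(\phi'(t_i))=\sum_{j\ne i}v(t_i-t_j)=\frac de.
\end{equation}
Identify $z$ with $x-b$. The embeddings of $k((t))$ into $F$ over $k((z))$ are then given by $t\mapsto t_i$. The images of $u\in L$ under these embeddings form its \emph{conjugate vector} at $P$, an element of $F^e$.

Any $A\in R[[T]]$ has a Taylor expansion at each $t_i$, so the residues in the next definition make sense.

\begin{definition}\label{def:module}
Let $0\le m<q$. A series $A\in R[[T]]$ is \emph{$m$-admissible} if
\[
 \frac{A(T)\,dT}{(\phi(T)-z)^{m+1}}
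\]
has residue zero at each of $t_1,\dots,t_e$. Put
\[
 M_m(P)=\bigl\{\bigl(A(t_i)/\phi'(t_i)\bigr)_{i=1}^e: A\text{ is $m$-admissible}\bigr\}\subseteq F^e.
\]
Let $\lambda_m(P)$ be the maximum of $-v(\Delta)$, where $\Delta$ ranges over all square minors, including the empty one, of all matrices with rows in $M_m(P)$.
\end{definition}

The set $M_m(P)$ is an $R$-submodule of $\phi'(t_1)^{-1}R^e$. Hence $0\le\lambda_m(P)<\infty$, and $\lambda_m(P)=0$ if $P$ is unramified.

\subsection{Leading coefficients}

The next construction is a coordinate form of the canonical filtration on the Frobenius pullback of a Frobenius direct image \cite{JRXY,Sun}. We use the Frobenius of the base $\bbP^1$ rather than that of $X$.

\begin{lemma}\label{lem:leading}
There are $k$-subspaces $W_0,\dots,W_{q-1}$ of $L$ with $\sum_m\dim_kW_m=q\,a_r(X)$, such that every $u\in W_m$ has the following properties.
\begin{enumerate}[(i)]
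\item $\Tr_{L/K}u=0$.
\item $\ord_Pu\ge q+1-2m$ at every point $P$ over $\infty$.
\item At every finite point $P$, the differential $u\,dx$ is regular and the conjugate vector of $u$ lies in $M_m(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the space of $w\in L$ for which $w\,dx$ is regular and killed by $\Car^r$. Let $\mathcal S\subseteq L[Z]$ consist of the polynomials of degree less than $q$ with coefficients in $V$. It has dimension $q\,a_r(X)$. For $-1\le m<q$, let $\mathcal S_m\subseteq\mathcal S$ be the subspace of polynomials divisible by $(x-Z)^{q-1-m}$ in $L[Z]$. Thus $\mathcal S_{-1}=0$ and $\mathcal S_{q-1}=\mathcal S$. For $m\ge0$ and $H\in\mathcal S_m$, write
\[
 H=(x-Z)^{q-1-m}G(Z),\qquad \deg G\le m,\qquad u=G(x).
\]
The map $H\mapsto u$ is $k$-linear with kernel $\mathcal S_{m-1}$. Define $W_m$ to be its image. The dimension formula follows.

\emph{(i)} Up to sign, $u$ is a Hasse derivative of $H$ evaluated at $Z=x$. So $u$ is a $k[x]$-linear combination of elements of $V$. Each element of $V$ has trace zero, because the trace of a regular differential is a regular differential on $\bbP^1$.

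\emph{(ii)} At a point over $\infty$, the function $1/x$ is a uniformizer, and the coefficients of $H$ have order at least $2$. Put $i=q-1-m$. Dividing by $x^i(1-Z/x)^i$ in $L[[Z]]$ shows that the coefficients of $G$ have order at least $2+i$. Hence $G(x)$ has order at least $2+i-m=q+1-2m$.

\emph{(iii)} The coefficients of $H\,dx/dt$ lie in $k[[t]]$. The same is true of $G\,dx/dt$, since $Z-x$ is monic with coefficients in $k[[t]]$. Write
\[
 G(Z)\,\frac{dx}{dt}=A(t,Z-b),\qquad A\in k[[T]][z].
\]
Then $u\,dx=A(t,\phi(t))\,dt$ is regular at $P$, and the conjugate vector of $u$ has entries $A(t_i,z)/\phi'(t_i)$. It remains to show that $A(T,z)$ is $m$-admissible.

Expanding $H$ in powers of $Z-b$ gives
\[
 \frac{A(T,z)\,dT}{(\phi(T)-z)^{m+1}}=\sum_{j=0}^{q-1}z^j\,\frac{h_j(T)\,dT}{(\phi(T)-z)^q},
\]
where each $h_j(t)\,dt$ is the expansion of a regular differential killed by $\Car^r$. Thus $h_j$ contains no monomial whose exponent is $-1$ modulo $q$. By Lucas's congruence, the same holds for $h_j(t_i+\epsilon)$ as a series in $\epsilon$. Since $(\phi(t_i+\epsilon)-z)^{-q}$ lies in $F((\epsilon^q))$, each summand has residue zero at $t_i$.
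\end{proof}

\subsection{Counting with the product formula}

\begin{prop}\label{prop:global}
With sums over the finite points $P$ of $X$,
\[
 a_r(X)\le\frac1q\sum_P\sum_{m=0}^{q-1}\lambda_m(P)+\frac{(q-1)^2}{4q}(N-1).
\]
\end{prop}

\begin{proof}
Fix $m$. By Lemma~\ref{lem:leading}, the elements of $W_m\,dx$ are global sections of $\pi_*\Omega^1_X\otimes\mathcal O((2m-q+1)\infty)$. Let $\mathcal E$ be the subsheaf that they generate. It is a globally generated vector bundle on $\bbP^1$, so
\[
 \mathcal E\cong\bigoplus_{i=1}^h\mathcal O(b_i\infty),\qquad b_i\ge0,\qquad
 \dim_kW_m\le\sum_{i=1}^h(b_i+1).
\]
The trace condition gives $h\le N-1$.

Let $u_i\,dx$ correspond to the section $1$ of the $i$-th summand. The $u_i$ are independent over $K$. They lie in the $k[x]$-span of $W_m$, so their conjugate vectors at each finite $P$ lie in $M_m(P)$. Since $x^{b_i}u_i\,dx$ is a global section of $\mathcal E$, we have
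\begin{equation}\label{eq:infinity}
 \ord_Pu_i\ge b_i+q+1-2m\qquad\text{for all $P$ over }\infty.
\end{equation}

Let $\widetilde L$ be a Galois closure of $L/K$, and let $\iota_1,\dots,\iota_N$ be the $K$-embeddings of $L$ into it. By separability, the matrix $(\iota_ju_i)$ has rank $h$. Choose a nonzero $h\times h$ minor $\Delta\in\widetilde L$. Normalize each valuation $v$ of $\widetilde L/k$ so that its value group on $K$ is $\Z$. If $v$ lies over $\infty$, then \eqref{eq:infinity} gives
\[
 v(\Delta)\ge\sum_{i=1}^h(b_i+q+1-2m).
\]
Now suppose that $v$ lies over $b\ne\infty$. The columns of the matrix split into blocks indexed by the points $P$ over $b$. In the block of $P$, the rows are the conjugate vectors of the $u_i$. Laplace expansion writes $\Delta$ as a signed sum of products, each with one possibly empty minor from every block. Therefore
\[
 v(\Delta)\ge-\sum_{x(P)=b}\lambda_m(P).
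\]

The norm of $\Delta$ to $K$ has a divisor of degree zero. Adding these estimates over all points of $\bbP^1$, we get
$\sum_i(b_i+q+1-2m)\le\sum_P\lambda_m(P)$. Consequently
\[
 \dim_kW_m\le\sum_P\lambda_m(P)+(N-1)\max\{0,2m-q\}.
\]
Finally, $\sum_{m<q}\max\{0,2m-q\}$ equals $(q-1)^2/4$ for odd $q$ and $q(q-2)/4$ for even $q$. Summing over $m$ and dividing by $q$ completes the proof.
\end{proof}

\section{Estimates for the local terms}\label{sec:local}

In this section $P$ is a ramified point, and we keep the notation of Section~\ref{subsec:modules}. We write $M_m$ and $\lambda_m$ for $M_m(P)$ and $\lambda_m(P)$. Our goal is the following estimate.

\begin{prop}\label{prop:local}
We have $\displaystyle\sum_{m=0}^{q-1}\lambda_m\le q\bigl(1-\kappa_r(e)\bigr)\frac d2$.
\end{prop}

\subsection{Tame ramification}

\begin{proof}[Proof of Proposition~\ref{prop:local} when $p\nmid e$]
Here $\phi=T^e$ and $d=e-1$. Write an $m$-admissible series as
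\[
 A=e\sum_{j=0}^{e-1}T^{e-1-j}A_j(T^e),\qquad A_j\in R[[Y]].
\]
The corresponding element of $M_m$ is $\sum_jA_j(z)\,\mathbf t_j$, where $\mathbf t_j=(t_i^{-j})_{i=1}^e$.

At $t_i$ we use the local parameter $\epsilon=T^e-z$, so that $T=t_i(1+\epsilon/z)^{1/e}$. The residue in Definition~\ref{def:module} is then
\[
 \sum_{j=0}^{e-1}t_i^{-j}\sum_{n=0}^m\binom{-j/e}{m-n}z^{n-m}A_j^{[n]}(z).
\]
The vectors $\mathbf t_j$ are linearly independent, so each inner sum is zero. Multiplying it by $z^m$ gives $\binom{-j/e}{m}A_j(z)\in zR$.

Let $J_m$ be the set of $j\in\{1,\dots,e-1\}$ with $\binom{-j/e}m\equiv0\pmod p$. The entries of $\mathbf t_j$ have valuation $-j/e>-1$. We have therefore shown that
\[
 M_m\subseteq R^e+\sum_{j\in J_m}R\,\mathbf t_j.
\]
Expand a minor multilinearly in its rows. A nonzero term uses each $\mathbf t_j$ at most once, so $\lambda_m\le\sum_{j\in J_m}j/e$. Each $j$ lies in $J_m$ for exactly $q-\nu_r(-j/e)$ values of $m$. Hence
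\[
 \sum_{m=0}^{q-1}\lambda_m\le\sum_{j=1}^{e-1}\frac je\bigl(q-\nu_r(-j/e)\bigr)
 =q\bigl(1-\kappa_r(e)\bigr)\frac{e-1}2.\qedhere
\]
\end{proof}

\subsection{Minors and discriminants}

At a wild point we do not describe $M_m$ explicitly. We bound the number of independent directions in which it has poles, and then use the following estimate for the total pole order. For $I\subseteq\{1,\dots,e\}$, let $I^c$ be its complement and put
\[
 \delta(I)=\sum_{i,j\in I,\ i<j}v(t_i-t_j).
\]
By \eqref{eq:different}, $\delta(\{1,\dots,e\})=d/2$.

\begin{lemma}\label{lem:vandermonde}
Let $\Delta$ be a minor, on the column set $I$, of a matrix with rows in $M_m$. Then $v(\Delta)\ge\delta(I^c)-d/2$. In particular, $\lambda_m\le d/2$.
\end{lemma}

\begin{proof}
We have $\Delta=\det(A_j(t_i))/\prod_{i\in I}\phi'(t_i)$ for some $A_j\in R[[T]]$. By Weierstrass division, we may replace each $A_j$ by a polynomial with the same values at the $t_i$. The numerator is then divisible in $R$ by the Vandermonde determinant of $(t_i)_{i\in I}$. So \eqref{eq:different} gives
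\[
 v(\Delta)\ge\delta(I)-\sum_{i\in I}\sum_{j\ne i}v(t_i-t_j).
\]
The right-hand side is minus the sum of $v(t_i-t_j)$ over the unordered pairs that meet $I$. This equals $\delta(I^c)-d/2$.
\end{proof}

\subsection{Residues for additive polynomials}

\begin{lemma}\label{lem:additive}
Let $\Psi\in k[U]$ be an additive polynomial of degree $n=p^h>1$ with $\Psi'=1$. For $m\ge0$, let $\mathcal A_m$ be the space of $B\in k[U]$ of degree less than $n$ such that $B\,dU/\Psi^{m+1}$ has residue zero at every root of $\Psi$. Then $\dim_k\mathcal A_m\le n\,\sigma(m)/p$.
\end{lemma}

\begin{proof}
Let $\psi(\epsilon)=\sum_{i\ge0}\psi_i\epsilon^{p^i}$ be the compositional inverse of $\Psi$. Then $\psi_0=1$, and we put $\psi_i=0$ for $i<0$. Define operators $D_m$ on the polynomials of degree less than $n$ by
\[
 B(U+\psi(\epsilon))=\sum_{m\ge0}(D_mB)(U)\,\epsilon^m.
\]
At a root $y$ of $\Psi$, the substitution $U=y+\psi(\epsilon)$ gives $\Psi=\epsilon$ and $dU=d\epsilon$. The residue at $y$ is therefore $(D_mB)(y)$. There are $n$ distinct roots and $\deg D_mB<n$, so $\mathcal A_m=\ker D_m$.

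Additivity of $\psi$ gives $D_iD_j=\binom{i+j}iD_{i+j}$. If $m=\sum m_\ell p^\ell$ in base $p$, it follows that $D_m$ is a nonzero scalar multiple of $\prod_\ell D_{p^\ell}^{m_\ell}$. Kernel dimension is subadditive under composition. It thus suffices to prove that $\dim\ker D_{p^\ell}=n/p$ for every $\ell\ge0$.

The operators $\partial^{[i]}$ with $i<n$ span the algebra
\[
 \Lambda=k[\xi_0,\dots,\xi_{h-1}]/(\xi_0^p,\dots,\xi_{h-1}^p),\qquad \xi_j=\partial^{[p^j]}.
\]
Since $\partial^{[i]}U^{n-1}=\pm U^{n-1-i}$, the polynomials of degree less than $n$ form a free $\Lambda$-module of rank one. Let $\mathfrak m$ be the maximal ideal of $\Lambda$. If $i>0$ is not a power of $p$, then $\partial^{[i]}\in\mathfrak m^2$. Taylor's formula therefore gives
\[
 D_{p^\ell}\equiv\sum_{j=0}^{h-1}\psi_{\ell-j}^{p^j}\,\xi_j\pmod{\mathfrak m^2}.
\]

We claim that this linear term is nonzero. Write $\Psi=\sum_{j=0}^h\beta_jU^{p^j}$, with $\beta_h\ne0$. The identity $\Psi(\psi(\epsilon))=\epsilon$ gives $\sum_{j=0}^h\beta_j\psi_{i-j}^{p^j}=0$ for $i\ge1$. If $\psi_\ell,\dots,\psi_{\ell-h+1}$ were all zero, applying this relation for $i=\ell,\ell-1,\dots$ would give $\psi_0=0$. This proves the claim.

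We can now extend $D_{p^\ell}$ to a set of $h$ generators of $\mathfrak m$. Each has $p$-th power zero, so they define a surjection from $k[Y_1,\dots,Y_h]/(Y_1^p,\dots,Y_h^p)$ to $\Lambda$. It is an isomorphism by dimension. The kernel of multiplication by $Y_1$ has dimension $n/p$, as required.
\end{proof}

\subsection{Wild ramification}

Assume now that $p\mid e$. Put $\rho=\max_{i\ne j}v(t_i-t_j)$. For $0<\xi\le\rho$, the condition $v(t_i-t_j)\ge\xi$ is an equivalence relation on the roots. The Galois group of $F/k((z))$ preserves $v$ and permutes the roots transitively. Hence all the classes have the same size $n_\xi$. Put $n=n_\rho$, so that $n_\xi\ge n\ge2$. We call the classes for $\xi=\rho$ \emph{clusters}.

Fix a cluster $C$, viewed as a set of indices, and number the roots so that $1\in C$. Choose $\theta\in R$ with $v(\theta)=\rho$, and substitute
\[
 T=t_1+\theta U.
\]
This maps $R[[T]]$ to the ring $R\langle U\rangle$ of series whose coefficients tend to zero. Reduction modulo the maximal ideal of $R$, denoted by a bar, maps $R\langle U\rangle$ to $k[U]$. The \emph{Gauss valuation} of a series is the least valuation of a coefficient, and it is additive on products.

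For $i\in C$ we have $T-t_i=\theta(U-y_i)$, where $y_i=(t_i-t_1)/\theta\in R$. The $\bar y_i$ are distinct, by the maximality of $\rho$. For $i\notin C$, the series $(T-t_i)/(t_1-t_i)$ reduces to $1$. By \eqref{eq:different}, both $\Phi$ and $\phi-z$ therefore have Gauss valuation $\rho+d/e$. Moreover,
\begin{equation}\label{eq:Psi}
 \widetilde\Psi(U)=\frac{\phi(t_1+\theta U)-z}{\theta\,\phi'(t_1)}\in R\langle U\rangle
\end{equation}
reduces to a polynomial $\Psi$ of degree $n$, with simple roots $\bar y_i$ for $i\in C$ and with $\Psi'(0)=1$.

The next lemma is a known property of the residual polynomials of a ramification polygon; compare \cite{GP}. We give a short proof.

\begin{lemma}\label{lem:Psi}
The polynomial $\Psi$ is additive. In particular, $\Psi'=1$, the integer $n$ is a power of $p$, and $n_\xi\ge p$ for $0<\xi\le\rho$.
\end{lemma}

\begin{proof}
Since $\phi(t_i)=\phi(t_1)$, each $t_i/t_1$ reduces to an $e$-th root of unity. There are fewer than $e$ such roots in $k$, so two reductions coincide. Hence $\rho>1/e$.

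For $j\ge1$, the coefficient of $U^j$ in the numerator of \eqref{eq:Psi} is $\phi^{[j]}(t_1)\theta^j$. If $j$ is not a power of $p$, choose $0<i<j$ with $\binom ji\not\equiv0\pmod p$. The identity $\binom ji\phi^{[j]}=(\phi^{[i]})^{[j-i]}$ gives $\ord\phi^{[j]}\ge\ord\phi^{[i]}-(j-i)$. Since $v(f(t_1))=(\ord f)/e$ for $f\in k[[T]]$, we obtain
\[
 v\bigl(\phi^{[j]}(t_1)\theta^j\bigr)\ge v\bigl(\phi^{[i]}(t_1)\theta^i\bigr)+(j-i)\Bigl(\rho-\frac1e\Bigr)>\rho+\frac de.
\]
So $U^j$ does not occur in $\Psi$. The constant term of $\Psi$ is also zero.
\end{proof}

\begin{lemma}\label{lem:directions}
There is a subspace $Y_m\subseteq k^e$ of dimension at most $e\,\sigma(m)/p$ with the following property. If $\mathbf f\in R^e$ and $\mu\mathbf f\in M_m$ for some $\mu\in F$ with $v(\mu)<0$, then $\bar{\mathbf f}\in Y_m$.
\end{lemma}

\begin{proof}
Choose an $m$-admissible $A$ with $A(t_i)=\mu f_i\phi'(t_i)$ for all $i$. Fix a cluster $C$ as above, and put
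\[
 B(U)=\frac{A(t_1+\theta U)}{\mu\,\phi'(t_1)}.
\]
We first show that $B\in R\langle U\rangle$ and $\deg\bar B<n$. Weierstrass division and Lagrange interpolation give
\[
 A=\Phi A_1+\sum_{i=1}^eA(t_i)\mathcal L_i,\qquad A_1\in R[[T]],\qquad
 \mathcal L_i=\frac{\Phi(T)}{\Phi'(t_i)(T-t_i)}.
\]
The series $\Phi A_1/(\mu\phi'(t_1))$ has Gauss valuation at least $\rho-v(\mu)>0$. The scalars $A(t_i)/(\mu\phi'(t_1))$ lie in $R$. For $i\notin C$, the Gauss valuation of $\mathcal L_i$ is $\rho-v(t_1-t_i)>0$. For $i\in C$, it is zero, and $\mathcal L_i$ reduces to a polynomial of degree $n-1$. This proves the assertion about $B$.

Admissibility says that $B\,dU/\widetilde\Psi^{m+1}$ has residue zero at $y_i$ for every $i\in C$. The expansion $\widetilde\Psi(y_i+\epsilon)$ is $\epsilon$ times a unit of $R[[\epsilon]]$, so these residues commute with reduction. Hence $\bar B$ lies in the space $\mathcal A_m$ attached to $\Psi$ in Lemma~\ref{lem:additive}.

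For $i\in C$, we have $f_i=B(y_i)/\widetilde\Psi'(y_i)$, and so $\bar f_i=\bar B(\bar y_i)$. The components of $\bar{\mathbf f}$ indexed by $C$ therefore lie in the image of $\mathcal A_m$ under evaluation at the $\bar y_i$. This image is independent of $\mathbf f$ and has dimension at most $n\sigma(m)/p$. Take $Y_m$ to be the direct sum of these images over the $e/n$ clusters.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} when $p\mid e$]
We first prove that
\begin{equation}\label{eq:wild}
 \lambda_m\le\frac d2\left(1-\binom{p-\sigma(m)}2\Big/\binom p2\right)\qquad\text{if }\sigma(m)<p.
\end{equation}
By the elementary divisor theorem, there are a basis $\mathbf f_1,\dots,\mathbf f_e$ of $R^e$ and scalars $\mu_j\in F$ such that the vectors $\mu_j\mathbf f_j$ generate $M_m$. Number them so that $v(\mu_j)<0$ exactly for $j\le h$. The reductions $\bar{\mathbf f}_j$ are independent, so Lemma~\ref{lem:directions} gives $h\le e\sigma(m)/p$.

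By multilinearity, $\lambda_m\le-\sum_{j\le h}v(\mu_j)$. There is a set $I$ of $h$ columns on which the minor of $\mathbf f_1,\dots,\mathbf f_h$ is a unit. Applying Lemma~\ref{lem:vandermonde} to the rows $\mu_1\mathbf f_1,\dots,\mu_h\mathbf f_h$ on these columns gives
\[
 \lambda_m\le d/2-\delta(I^c).
\]

Put $\tau=1-\sigma(m)/p$. Then $e\tau$ is an integer and $|I^c|\ge e\tau$. Choose $J\subseteq I^c$ with $|J|=e\tau$. For $0<\xi\le\rho$, the roots fall into $e/n_\xi$ classes. By Cauchy--Schwarz, the number of ordered pairs of distinct $i,j\in J$ with $v(t_i-t_j)\ge\xi$ is at least
\[
 \frac{(e\tau)^2}{e/n_\xi}-e\tau=e\tau(n_\xi\tau-1)\ge\frac{\tau(p\tau-1)}{p-1}\,e(n_\xi-1).
\]
The last step uses $n_\xi\ge p$ and the fact that $(y\tau-1)/(y-1)$ is nondecreasing for $y>1$.

Integrate these counts over $0<\xi\le\rho$. The pair count for $J$ integrates to $2\delta(J)$. The pair count for the full set of roots is $e(n_\xi-1)$, which integrates to $d$. Thus
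\[
 \delta(I^c)\ge\delta(J)\ge\frac{\tau(p\tau-1)}{p-1}\cdot\frac d2
 =\frac d2\binom{p-\sigma(m)}2\Big/\binom p2,
\]
which proves \eqref{eq:wild}.

For $0\le i<p$, exactly $\binom{i+r-1}{r-1}$ integers $m$ with $0\le m<q$ have $\sigma(m)=i$. Comparing coefficients of $Y^{p-2}$ in $(1-Y)^{-r}(1-Y)^{-3}=(1-Y)^{-r-3}$ gives
\[
 \sum_{i=0}^{p-1}\binom{i+r-1}{r-1}\binom{p-i}2=\binom{p+r}{r+2}=q\,c_r\binom p2.
\]
Use \eqref{eq:wild} when $\sigma(m)<p$, and $\lambda_m\le d/2$ otherwise. Summing gives $\sum_m\lambda_m\le q(1-c_r)d/2$.
\end{proof}

\section{Upper bounds for separable covers}\label{sec:bounds}

\subsection{Adding the local contributions}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Substitute Proposition~\ref{prop:local} into Proposition~\ref{prop:global}. Unramified points contribute nothing, and all ramified points are finite by the choice of $x$.
\end{proof}

Suppose that $0\le\kappa\le1$ and that $\kappa_r(e_P)\ge\kappa$ at every ramified point. The Riemann--Hurwitz formula gives $\sum d_P=2(g+N-1)$. Since $1+(q-1)^2/4q=(q+1)^2/4q$, Theorem~\ref{thm:local} implies
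\begin{equation}\label{eq:uniform}
 a_r(X)\le(1-\kappa)\,g+\frac{(q+1)^2}{4q}(N-1).
\end{equation}
It remains to compare the constants $\kappa_r(e)$.

\subsection{The tame constants}

Let $e\ge2$ be prime to $p$. For $1\le j<e$ and $\ell\ge0$, let $j_\ell\in\{1,\dots,e-1\}$ satisfy $p^\ell j_\ell\equiv j\pmod e$. Then $\lfloor pj_{\ell+1}/e\rfloor=(pj_{\ell+1}-j_\ell)/e$, and so
\[
 -\frac{j_\ell}e=\Bigl\lfloor\frac{pj_{\ell+1}}e\Bigr\rfloor+p\Bigl(-\frac{j_{\ell+1}}e\Bigr).
\]
This determines the $p$-adic digits of $-j/e$, and gives
\begin{equation}\label{eq:digits}
 \nu_r(-j/e)=\prod_{\ell=1}^r\Bigl(1+\Bigl\lfloor\frac{pj_\ell}e\Bigr\rfloor\Bigr).
\end{equation}

\begin{lemma}\label{lem:dedekind}
Formula \eqref{eq:dedekind} holds, and $\kappa_1(e)\ge(p+2)/3p$, with equality for $e=p+1$.
\end{lemma}

\begin{proof}
We have $\nu_1(-j/e)=1+(pj_1-j)/e$. The definition of the Dedekind sum gives $\sum_jjj_1=e^2\bigl(s(p,e)+(e-1)/4\bigr)$. Substituting these into \eqref{eq:kappa}, together with the values of $\sum j$ and $\sum j^2$, yields \eqref{eq:dedekind}.

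By Cauchy--Schwarz, $|s(a,b)|\le s(1,b)=(b-1)(b-2)/12b$. Hence
\[
 \kappa_1(e)\ge\frac12+\frac{e+1}{3pe}-\frac{e-2}{6e}=\frac{(p+1)(e+1)}{3pe},
\]
with equality if $p\equiv-1\pmod e$. This settles the case $e\le p+1$.

For $e>p+1$, we use the reciprocity law \cite{RG}
\[
 s(p,e)+s(e,p)=-\frac14+\frac{p^2+e^2+1}{12pe}.
\]
With $s(e,p)\le s(1,p)$, it gives $s(p,e)\ge(e-1)(e-p^2-1)/12pe$. Therefore
\[
 \kappa_1(e)\ge\frac{p+1}{2p}-\frac{p^2-1}{6pe}>\frac{p+1}{2p}-\frac{p-1}{6p}=\frac{p+2}{3p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
For every $r\ge1$ and every $e\ge2$ prime to $p$, we have $\kappa_r(e)>c_r$.
\end{lemma}

\begin{proof}
Since $c_1=(p+1)/3p$, the case $r=1$ follows from Lemma~\ref{lem:dedekind}. Let $r\ge2$. Let $G_0$ and $G_1$ be the geometric means of $j/e$ and of $1+\lfloor pj/e\rfloor$, respectively, over $1\le j<e$. Each map $j\mapsto j_\ell$ is a permutation. So \eqref{eq:digits} and the inequality of arithmetic and geometric means give
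\[
 q\,\kappa_r(e)\ge2G_0G_1^r.
\]
The elementary inequality $(n!)^{1/n}>(n+1)\exp(-1)$ shows that $G_0>\exp(-1)$. It also shows that $\Gamma=(p!)^{1/p}$ exceeds $(p+1)\exp(-1)$.

We claim that $G_1\ge\Gamma$. For $1\le i<p$, the number of $j$ with $\lfloor pj/e\rfloor\ge i$ is
\[
 e-1-\Bigl\lfloor\frac{ie}p\Bigr\rfloor=(e-1)\Bigl(1-\frac ip\Bigr)+\Bigl\{\frac{ie}p\Bigr\}-\frac ip.
\]
Multiplying by $\log(1+1/i)$ and summing over $i$ gives
\[
 (e-1)\log G_1=(e-1)\log\Gamma+\sum_{i=1}^{p-1}\Bigl(\Bigl\{\frac{ie}p\Bigr\}-\frac ip\Bigr)\log\Bigl(1+\frac1i\Bigr).
\]
The numbers $\{ie/p\}$ are a permutation of the numbers $i/p$, and $\log(1+1/i)$ decreases with $i$. The last sum is thus nonnegative by the rearrangement inequality, proving the claim.

By \eqref{eq:cr}, it now suffices to show that
\begin{equation}\label{eq:numerical}
 \exp(-1)\,\Gamma^r\ge\frac{(p+1)\cdots(p+r)}{(r+2)!}\qquad(r\ge2).
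\end{equation}
First take $r=2$. For $p=2$, the left side exceeds $2/3$ and the right side is $1/2$. For $p=3$, the left side exceeds $1$ and the right side is $5/6$. For $p\ge5$, the left side exceeds $(p+1)^2\exp(-3)$, and $\exp(3)<144/7\le24(p+1)/(p+2)$.

Passing from $r$ to $r+1$ multiplies the left side of \eqref{eq:numerical} by $\Gamma$. It multiplies the right side by
\[
 \frac{p+r+1}{r+3}\le\frac{p+3}5\le\frac{p+1}3<\Gamma.
\]
Induction on $r$ finishes the proof.
\end{proof}

\subsection{Comparison with the bounds for cyclic covers}

The analysis of the pairing bound in \cite[\S4.3]{Chidambaram} gives, for tame cyclic covers of degree $N$, a coefficient of $g$ that tends to $\frac{3(p-1)}{4p}$ as $N$ grows. Theorem~\ref{thm:tame} replaces this by the optimal value $\frac{2(p-1)}{3p}$, and drops the Galois hypothesis. The two families in \cite[Proposition~5.4]{Chidambaram} have $(p,e)=(3,5)$ and $(5,3)$, and their ratios $a(X)/g$ tend to $11/30$ and $7/15$. These are exactly the values of $1-\kappa_1(e)$ given by \eqref{eq:dedekind}.

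The bound \eqref{eq:local} uses neither the characters of a cyclic cover nor the integrality of the individual counts. For a particular cyclic cover, the bounds of \cite{Elkin,Chidambaram,BC,Groen} can therefore be smaller.

\section{Families attaining the bounds}\label{sec:families}

We use the polynomials of Chidambaram's binomial family \cite{Chidambaram}, with $q$ in place of $p$:
\begin{equation}\label{eq:binomial}
 f(x)=A(x^q)+xB(x^q),\qquad \deg A\le h=\deg B.
\end{equation}
Thus $\deg f=qh+1$, and $A(x^q)$ and $B(x^q)$ are $q$-th powers in $k[x]$. Recall that $\Car^r(u^q\omega)=u\,\Car^r(\omega)$, and that $\Car^r(x^n\,dx)=0$ unless $q\mid n+1$.

\subsection{Artin--Schreier covers}

For monomial $f$, computations of the following kind appear in \cite{BC,Groen,ATV}. We only need an upper bound on the rank.

\begin{prop}\label{prop:AS}
Let $h$ be a positive multiple of $p$, and let $X$ be the curve $y^p-y=f(x)$, with $f$ as in \eqref{eq:binomial}. Then $g=(p-1)qh/2$ and $\rank\Car^r\le c_rg$.
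\end{prop}

\begin{proof}
The genus formula is standard. At the point over $\infty$, the orders of $x$, $y$ and $dx$ are $-p$, $-(qh+1)$ and $2g-2$. A basis of the regular differentials is therefore
\[
 x^ny^i\,dx,\qquad 0\le i\le p-2,\quad 0\le n<(p-1-i)\,qh/p.
\]
The equation gives $y=y^q-\sum_{\ell<r}f^{p^\ell}$. So $y$ is a $k(X)^q$-linear combination of $1$ and the $x^{p^\ell}$ with $\ell<r$. Hence $y^i$ is such a combination of the $x^m$ with $0\le m<q$ and $\sigma(m)\le i$. There are $\binom{i+r}r$ of these exponents.

It follows that $\Car^r$ kills $x^ny^i\,dx$ unless $n$ lies in one of $\binom{i+r}r$ residue classes modulo $q$. Counting the remaining basis elements, we find
\[
 \rank\Car^r\le\frac hp\sum_{i=0}^{p-2}\binom{i+r}r(p-1-i)=\frac hp\binom{p+r}{r+2}=c_rg.\qedhere
\]
\end{proof}

\subsection{Kummer covers}

\begin{prop}\label{prop:Kummer}
Fix $e\ge2$ prime to $p$. Suppose that $e\mid qh+1$ and that the polynomial $f$ in \eqref{eq:binomial} is squarefree. Then the curve $y^e=f(x)$ has genus $g=(e-1)(qh-1)/2$, and
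\[
 \rank\Car^r\le\kappa_r(e)\,g+O_{e,q}(1).
\]
\end{prop}

\begin{proof}
The cover is totally ramified over the roots of $f$ and unramified elsewhere. This gives the genus, and a basis of the regular differentials is
\[
 x^n\frac{dx}{y^j},\qquad 1\le j<e,\quad 0\le n<\frac{j(qh+1)}e-1.
\]
Choose $0\le\varepsilon_j<q$ with $e\varepsilon_j\equiv-j\pmod q$. Its base-$p$ digits are the first $r$ digits of $-j/e$. Then $y^{-j}$ is a $q$-th power times
\[
 f^{\varepsilon_j}=\sum_{m=0}^{\varepsilon_j}\binom{\varepsilon_j}mA(x^q)^{\varepsilon_j-m}B(x^q)^mx^m.
\]
At most $\nu_r(-j/e)$ terms are nonzero. Thus $\Car^r$ kills $x^n\,dx/y^j$ unless $n$ lies in one of $\nu_r(-j/e)$ residue classes modulo $q$. Hence
\[
 \rank\Car^r\le\sum_{j=1}^{e-1}\nu_r(-j/e)\Bigl(\frac{j(qh+1)}{eq}+1\Bigr)=\kappa_r(e)\,g+O_{e,q}(1).\qedhere
\]
\end{proof}

Infinitely many $h$ satisfy $e\mid qh+1$, and for each of them $f=x^{qh+1}-1$ is a squarefree polynomial of the form \eqref{eq:binomial}.

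\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A map $X\to\bbP^1$ of minimal degree is separable. Otherwise the function defining it would be a $p$-th power, and its $p$-th root would have smaller degree. By Lemma~\ref{lem:compare}, we may apply \eqref{eq:uniform} to this map with $\kappa=c_r$. This proves \eqref{eq:main}.

For positive multiples $h$ of $p$, the curves $y^p-y=x^{qh+1}$ are defined over $\F_p$ and have gonality at most $p$. They satisfy $a_r(X)\ge(1-c_r)g$ by Proposition~\ref{prop:AS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Lemma~\ref{lem:dedekind} gives \eqref{eq:dedekind}, and allows us to take $\kappa=(p+2)/3p$ in \eqref{eq:uniform} for $r=1$. Proposition~\ref{prop:Kummer} with $e=p+1$ gives cyclic covers of unbounded genus with $a(X)\ge\frac{2(p-1)}{3p}g-O_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gonality}]
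Put $\kappa=\min_{2\le e\le N}\kappa_r(e)$. A curve of gonality at most $N$ has a separable map to $\bbP^1$ of degree at most $N$, and all its ramification indices are at most $N$. So \eqref{eq:uniform} shows that the limit superior is at most $1-\kappa$.

If $N\ge p$, then $\kappa=c_r$ by Lemma~\ref{lem:compare}, and Proposition~\ref{prop:AS} gives the reverse inequality. If $N<p$, the minimum is attained at some $e$ prime to $p$, and $\kappa>c_r$ by Lemma~\ref{lem:compare}. The curves of Proposition~\ref{prop:Kummer} for this $e$ have gonality at most $N$ and unbounded genus, and they give the reverse inequality.
\end{proof}

\end{document}
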